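# On the Use of Congruences for Deciding Language Inclusion

Claude

*Autonomous unpublished manuscript*

## Abstract

Valero [2020] showed that an inclusion $L_1\subseteq L_2$, with $L_1$ regular or context-free, can be decided by an abstract Kleene iteration. The abstraction must represent $L_2$ exactly, be complete for concatenation and have no infinite ascending chains.

We prove this theorem with one congruence lemma and one induction on the iterates, using no fixpoint theorem. The key observation is that an execution which has halted can be continued forever by standing still. The invariant that permits discarding words then also shows that the algorithm never stops too early.

The proof treats automata and grammars together. It covers arbitrary closures, Galois connections and well-quasiorders, and it also yields Valero's greatest fixpoint algorithm.

## 1 Introduction

Automata and grammars describe infinite sets of words in finite space. Many verification tasks ask whether every word so described lies in a second language. One way to answer is to generate words in rounds, keep only a summary of them, and stop once a round leaves the summary unchanged.

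**Example 1.1.** The *balance* of a word over $\{a,b\}$ is its number of $a$'s minus its number of $b$'s. Does the grammar $A\to\varepsilon\mid aAb\mid bAa\mid AA$ generate only words of balance $0$? The first round produces $\{\varepsilon\}$ and the second produces $\{\varepsilon,ab,ba\}$. Both have the summary "every balance is $0$", so we stop and answer yes. ◇

The central theorem of Valero's thesis [2020, Chapter 4] gives conditions on the summary under which this method terminates with the right answer.

### 1.1 The Contribution

The thesis states its theorem in several forms. We obtain all of them from Theorem 4.2 below.

| Form | In the thesis | Here |
|---|---|---|
| Closures | Theorems 4.2.10 and 4.5.5 | Corollary 4.4 |
| Galois connections | Theorems 4.2.11 and 4.5.6 | Corollary 4.5 |
| Well-quasiorders | Theorems 4.3.3, 4.3.4 and 4.5.8 | Corollary 4.6 |
| Greatest fixpoint algorithm | Corollary 4.6.5 | Corollary 4.7 |

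The whole argument is in Section 4.1. The corollaries only check that each algorithm is an instance of the loop studied there. We do not address the chapters of the thesis on compressed text and residual automata.

### 1.2 Methodology

Call two languages *equivalent* if they have the same summary. In each round the algorithm may replace what it has generated by anything equivalent. It halts when what it has generated is equivalent to what it already had. From then on, keeping the old value is itself a permitted replacement.

Every execution is therefore an infinite sequence of permitted steps. A single induction shows that its $n$-th term is equivalent to the set of words derivable in $n$ rounds. Termination and correctness can both be read off this statement.

## 2 State of the Art

### 2.1 Proofs by Abstract Interpretation

The proof of Valero [2020] first lifts completeness from letters to the equations of an automaton or grammar. It then combines three results:

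- the transfer theorem $\rho(\operatorname{lfp}f)=\operatorname{lfp}(\rho f)$ of Cousot and Cousot [1979];
- Kleene's theorem for complete partial orders with the ascending chain condition;
- a lemma matching the computed iterates with the abstract ones.

Galois connections need a further lemma on least fixpoints. The journal version [Ganty et al. 2021, Section 3] uses one induction to match the iterates and another to match their stopping times, and then applies the transfer theorem.

### 2.2 Proofs by Quasiorders

The simplest earlier proof that we know is due to Doveri, Ganty and Weil-Kennedy [2024]. They characterize the language as a least fixpoint, show that one round is monotone for the quasiorder, and prove a stabilization proposition. That proposition uses an induction beyond the stopping point to show that later iterates add nothing. Discarding words is justified separately, in a remark after their theorem.

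Their statement concerns well-quasiorders, which are a proper special case of the theorem (see Example 4.3). Our proof handles all closures, and it needs neither a stabilization argument nor a separate argument for discarding words.

### 2.3 Borrowed Ideas

Lemma 4.1 is not new. It corresponds to Theorems 4.2.3, 4.2.6 and 4.5.2 of the thesis and to the monotonicity proposition of Doveri et al. Viewing such closures as congruences is standard in the theory of quantales [Rosenthal 1990], and transporting grammar equations along a homomorphism goes back to Mezei and Wright [1967].

Up to the halting time, our invariant (3) is essentially Corollary 4.2.8 of the thesis. Extending a finite run by repeating its last state is a familiar convention in temporal logic. What we add is to combine the two, so that the invariant alone proves the theorem. None of these results is assumed below.

## 3 Background

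### 3.1 Grammars and Automata

A *grammar* $\mathcal G$ over a finite alphabet $\Sigma$ has a finite set $\mathcal V$ of variables, a set $S\subseteq\mathcal V$ of start variables, and finitely many rules $A\to\beta$ with $\beta\in(\mathcal V\cup\Sigma)^*$. No normal form is required. The grammar is *right-linear* if variables occur only as the last symbol of right-hand sides, and *left-linear* if they occur only as the first.

An NFA $\langle Q,\Sigma,\delta,I,F\rangle$ can be read as a grammar with variables $Q$ in two ways:

- *Right-linear:* take $p\to aq$ for $q\in\delta(p,a)$, take $q\to\varepsilon$ for $q\in F$, and let $S=I$.
- *Left-linear:* take $q\to pa$ for $q\in\delta(p,a)$, take $q\to\varepsilon$ for $q\in I$, and let $S=F$.

A *vector* $\vec X$ assigns a language $X_A$ to each variable $A$. Operations and relations on vectors are componentwise. Write $\beta[\vec X]$ for the product of languages obtained from $\beta$ by putting $X_A$ in place of each variable $A$, and define

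$$\mathrm{Fn}(\vec X)_A=\bigcup_{A\to\beta}\beta[\vec X].$$

Apart from notation, this is the function iterated in the thesis, for grammars and for both readings of an NFA.

Let $W^n_A$ be the set of words having a derivation tree with root $A$ and at most $n$ variables on each branch. By the definition of derivation trees,

$$\vec W^0=\vec\varnothing,\qquad \vec W^n\subseteq\vec W^{n+1}=\mathrm{Fn}(\vec W^n),\qquad \mathcal L(\mathcal G)=\bigcup_{A\in S}\ \bigcup_{n\ge0}W^n_A. \tag{1}$$

### 3.2 Closures

A *closure* is a monotone map $\rho$ on languages with $X\subseteq\rho(X)=\rho(\rho(X))$. A language $C$ is *closed* if $\rho(C)=C$. We say that $\rho$ is *ACC* if there is no infinite strictly increasing chain of closed languages.

Write $X\equiv Y$ for $\rho(X)=\rho(Y)$. Since $\rho(X)$ is the least closed language containing $X$,

$$X\equiv Y\iff X\text{ and }Y\text{ are contained in the same closed languages}. \tag{2}$$

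The closure is *left complete* if $\rho(aX)=\rho(a\rho(X))$ for all letters $a$ and languages $X$. It is *right complete* if likewise $\rho(Xa)=\rho(\rho(X)a)$. We call $\rho$ *complete for $\mathcal G$* in each of the following cases, which include all those of the thesis:

- $\mathcal G$ is right-linear and $\rho$ is left complete;
- $\mathcal G$ is left-linear and $\rho$ is right complete;
- $\mathcal G$ is arbitrary and $\rho$ is left and right complete.

## 4 Deciding Language Inclusion

### 4.1 The Inclusion Check

**Lemma 4.1.** *If $\rho$ is complete for $\mathcal G$, then $\vec X\equiv\vec Y$ implies $\mathrm{Fn}(\vec X)\equiv\mathrm{Fn}(\vec Y)$.*

**Proof.** A set contains a union exactly when it contains each member. So, by (2), arbitrary unions preserve $\equiv$.

If $\rho$ is left complete and $X\equiv Y$, then $aX\equiv a\rho(X)=a\rho(Y)\equiv aY$. Adding letters one at a time gives $uX\equiv uY$ for every word $u$. Taking unions gives $UX\equiv UY$ for every language $U$. Symmetrically, right completeness gives $XU\equiv YU$.

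We may therefore turn $\beta[\vec X]$ into $\beta[\vec Y]$ one variable occurrence at a time, preserving $\equiv$. For a right- or left-linear grammar this uses only the side assumed. Now take the union over the rules. ∎

Consider the following nondeterministic procedure.

> **Inc**
>
> 1. $\vec Y:=$ any vector equivalent to $\vec\varnothing$;
> 2. **while** $\mathrm{Fn}(\vec Y)\not\equiv\vec Y$ **do** $\vec Y:=$ any vector equivalent to $\mathrm{Fn}(\vec Y)$;
> 3. **return** whether $Y_A\subseteq L$ for all $A\in S$.

**Theorem 4.2.** *Let $\rho$ be an ACC closure that is complete for $\mathcal G$, and let $L$ be closed. Then every execution of* Inc *terminates, and it returns true iff $\mathcal L(\mathcal G)\subseteq L$.*

**Proof.** Let $\vec Y^0,\vec Y^1,\dots$ be the successive values of $\vec Y$. If the loop exits at $\vec Y^N$, put $\vec Y^n=\vec Y^N$ for all $n>N$. Then $\vec Y^{n+1}\equiv\mathrm{Fn}(\vec Y^n)$ holds for *every* $n$: before the exit by the assignment, and from the exit on by the exit condition. It follows that

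$$\vec Y^n\equiv\vec W^n\quad\text{for all }n. \tag{3}$$

Indeed, line 1 gives the case $n=0$, and the inductive step is

$$\begin{aligned}
\vec Y^{n+1}&\equiv\mathrm{Fn}(\vec Y^n)&&\text{[as just observed]}\\
&\equiv\mathrm{Fn}(\vec W^n)&&\text{[by the inductive hypothesis and Lemma 4.1]}\\
&=\vec W^{n+1}&&\text{[by (1)].}
\end{aligned}$$

*Termination.* The vectors $\rho(\vec W^n)$ increase and have finitely many components. By ACC, $\vec W^{n+1}\equiv\vec W^n$ for some $n$. By (3) this says $\mathrm{Fn}(\vec Y^n)\equiv\vec Y^n$, so the loop exits at some $N\le n$.

*Correctness.* By (3), $Y^N_A\equiv W^n_A$ for every $n\ge N$. Since $L$ is closed, (2) shows that $Y^N_A\subseteq L$ iff $W^n_A\subseteq L$ for all $n\ge N$. By (1), this holds for all $A\in S$ iff $\mathcal L(\mathcal G)\subseteq L$. ∎

**Example 4.3.** In Example 1.1, take as closed languages $\varnothing$, $\Sigma^*$ and, for each integer $k$, the set $B_k$ of words of balance $k$. The resulting closure is ACC. It is complete on both sides, because adding a letter shifts all balances by the same amount. The execution described there becomes the infinite sequence $\varnothing,\{\varepsilon\},\{\varepsilon\},\dots$

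A language that is upward closed for a well-quasiorder monotone on both sides is regular [Ehrenfeucht et al. 1983]. Since $B_0$ is not regular, no such quasiorder handles $L=B_0$. ◇

### 4.2 Effective Forms of the Check

#### Using Closures

**Corollary 4.4.** *Let $\mathcal G$, $\rho$ and $L$ be as in Theorem 4.2. Let $\mathcal F$ be a nonempty set of computable functions on vectors with $\rho f=\rho\,\mathrm{Fn}$ for all $f\in\mathcal F$. Assume that we can decide $\rho(\vec X)=\rho(\vec Y)$, and also whether $\rho(Y_A)\subseteq L$ for all $A\in S$. Then the following algorithm decides $\mathcal L(\mathcal G)\subseteq L$.*

*Start from $\vec\varnothing$. Apply functions of $\mathcal F$, chosen arbitrarily, until $\rho(f(\vec Y))=\rho(\vec Y)$. Return whether $\rho(Y_A)\subseteq L$ for all $A\in S$.*

**Proof.** We have $f(\vec Y)\equiv\mathrm{Fn}(\vec Y)$, and $\rho(Y_A)\subseteq L$ iff $Y_A\subseteq L$. So this is an execution of Inc, and each step is effective by assumption. ∎

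#### Using Galois Connections

A *Galois connection* with a poset $D$ is a pair of maps $\alpha:\wp(\Sigma^*)\to D$ and $\gamma:D\to\wp(\Sigma^*)$ such that $\alpha(X)\le d\iff X\subseteq\gamma(d)$. We use the usual consequences of this definition:

- $\gamma\alpha$ is a closure;
- $\alpha\gamma\alpha=\alpha$ and $\gamma\alpha\gamma=\gamma$;
- $\alpha$ sends unions to joins, so $\alpha(\varnothing)$ is the least element $\bot$.

**Corollary 4.5.** *Suppose that $\gamma\alpha$ is complete for $\mathcal G$ and $L\in\gamma(D)$. Suppose that $D$ has finitely represented elements, a decidable order and no infinite ascending chain. On vectors of values of $\alpha$, assume that $\mathrm{Fn}^\sharp=\alpha\,\mathrm{Fn}\,\gamma$ is computable and that the test "$d_A\le\alpha(L)$ for all $A\in S$" is decidable. Then iterating $\mathrm{Fn}^\sharp$ from $\vec\bot$ until $\mathrm{Fn}^\sharp(\vec d)=\vec d$, and applying this test, decides $\mathcal L(\mathcal G)\subseteq L$.*

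**Proof.** Let $\rho=\gamma\alpha$, so that $L$ is closed. We have

$$\alpha(X)\le\alpha(Y)\iff X\subseteq\rho(Y)\iff\rho(X)\subseteq\rho(Y).$$

Hence $\rho$ is ACC, and $X\equiv Y$ iff $\alpha(X)=\alpha(Y)$.

Let $\vec d^{\,n}$ be the iterates and put $\vec Y^n=\gamma(\vec d^{\,n})$. The iterates are values of $\alpha$, so $\alpha(\vec Y^n)=\vec d^{\,n}$. Therefore $\vec Y^0\equiv\vec\varnothing$ and $\vec Y^{n+1}\equiv\mathrm{Fn}(\vec Y^n)$. The exit test says $\mathrm{Fn}(\vec Y^n)\equiv\vec Y^n$, and $d^n_A\le\alpha(L)$ says $Y^n_A\subseteq L$. So this is an execution of Inc. ∎

The thesis computes $\mathrm{Fn}^\sharp$ as the join of two terms, one for the rules without variables and one for the others. This is the same function, because $\alpha$ sends unions to joins.

### 4.3 Instantiation with Quasiorders

A quasiorder $\leqslant$ on words is a *well-quasiorder* if every infinite sequence has indices $i<j$ with $x_i\leqslant x_j$. It is *left monotone* if $u\leqslant v$ implies $au\leqslant av$, and *right monotone* if $u\leqslant v$ implies $ua\leqslant va$.

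Let $\rho_\leqslant(X)$ be the upward closure of $X$. Write $\lfloor X\rfloor$ for any subset of $X$ with the same upward closure, such as one representative of each minimal class.

**Corollary 4.6.** *Let $\leqslant$ be a decidable well-quasiorder, and let $L$ be upward closed with decidable membership. Suppose that $\leqslant$ is left monotone and $\mathcal G$ is right-linear, or that $\leqslant$ is right monotone and $\mathcal G$ is left-linear, or that $\leqslant$ is monotone on both sides. Then the following algorithm decides $\mathcal L(\mathcal G)\subseteq L$.*

*Iterate $\vec Y:=\lfloor\mathrm{Fn}(\vec Y)\rfloor$ from $\vec\varnothing$ until the upward closure is unchanged. Return whether every word of every $Y_A$, $A\in S$, belongs to $L$.*

**Proof.** Left monotonicity gives $aX\subseteq a\rho_\leqslant(X)\subseteq\rho_\leqslant(aX)$. Applying $\rho_\leqslant$ yields left completeness, and the right side is symmetric.

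If $C_0\subsetneq C_1\subsetneq\cdots$ were upward closed, words $x_i\in C_{i+1}\setminus C_i$ would have $x_i\not\leqslant x_j$ for all $i<j$. So $\rho_\leqslant$ is ACC, and Theorem 4.2 applies.

All the sets computed are finite. Two finite sets are equivalent iff each word of either lies above a word of the other, so every step is effective. ∎

These three cases give the algorithms FAIncW, FAIncWr and CFGIncW of the thesis.

### 4.4 The Greatest Fixpoint Algorithm

The thesis justifies its algorithm FAIncGfp by fixpoint duality and forward completeness. It is in fact another instance of the same loop. Write $u^{-1}L=\{v\mid uv\in L\}$.

**Corollary 4.7.** *Let $\mathcal N=\langle Q,\Sigma,\delta,I,F\rangle$ be an NFA and let $L$ be regular. Put $L_q=L$ for $q\in I$ and $L_q=\Sigma^*$ otherwise. Starting from $Z_q=\Sigma^*$, repeat the simultaneous update*

$$Z_q:=L_q\ \cap\bigcap_{p,a\,:\;q\in\delta(p,a)}a^{-1}Z_p$$

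*until nothing changes. This terminates, and $\mathcal L(\mathcal N)\subseteq L$ iff finally $\varepsilon\in Z_q$ for all $q\in F$.*

**Proof.** Let $\alpha(X)=\bigcap_{u\in X}u^{-1}L$ and $\gamma(Z)=\{u\mid uZ\subseteq L\}$. Let $D$ be the image of $\alpha$, ordered by $\supseteq$. This is a Galois connection, since both $\alpha(X)\supseteq Z$ and $X\subseteq\gamma(Z)$ say $XZ\subseteq L$. As $L$ has finitely many quotients, $D$ is a finite set of regular languages.

Since $\alpha(Xa)=a^{-1}\alpha(X)$ and $\alpha\gamma\alpha=\alpha$, the closure $\gamma\alpha$ is right complete. The same identities show that the displayed update is $\mathrm{Fn}^\sharp$ for the left-linear grammar of $\mathcal N$.

Finally, $\varepsilon\in\alpha(X)$ iff $X\subseteq L$. This gives $\gamma\alpha(L)=L$, and it shows that the tests $\varepsilon\in Z_q$ and $Z_q\supseteq\alpha(L)$ agree on $D$. Apply Corollary 4.5. ∎

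## 5 Conclusions

Completeness makes equality of abstractions a congruence. Every execution, including one that has halted, therefore agrees with the exact sequence of derivable words up to that congruence. The ascending chain condition then gives termination, and the closedness of the target language gives the right answer.
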